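\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumerate}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]

\title[A div--curl proof of fractional differentiability]{A div--curl proof of fractional differentiability for the inhomogeneous $p$-Laplace system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Mi\'skiewicz's theorem: for $p \ge 3$, the gradient of a weak solution of the system
\[
\dv(|\nabla u|^{p-2}\nabla u) = f, \qquad f \in W^{1,p'}(\Omega,\R^N),
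\]
belongs locally to the Nikol'ski{\u\i} space $\cN^{\theta,2/\theta}$ whenever $\frac2p \le \theta < \frac{2}{p-1}$. The proof compares the divergence and the curl of $|\nabla u|^{s-1}\nabla u$ with its full gradient. It applies directly to the weak solution and uses neither approximating equations nor $C^{1,\alpha}$ regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subseteq \R^n$ be open, $p \ge 2$ and $p' = \frac{p}{p-1}$. We consider weak solutions $u \colon \Omega \to \R^N$ of the $p$-Laplace system
\begin{equation}
\label{eq:system}
\dv(|\nabla u|^{p-2}\nabla u) = f \qquad \text{in } \Omega.
\end{equation}
For $p>2$ the system degenerates where $\nabla u$ vanishes, and this limits the differentiability of $\nabla u$. The following local results are known for $f=0$, and also for sufficiently regular $f$:
\begin{itemize}
\item $|\nabla u|^{\frac{p-2}{2}}\nabla u \in W^{1,2}$ (Bojarski and Iwaniec \cite{BojIwa}),
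\item $\nabla u \in \cN^{2/p,p}$ (Mingione \cite{Min}),
\item $\nabla u \in W^{1,2}$ if $p<3$ (Cellina \cite{Cel}, Sciunzi \cite{Sci}).
\end{itemize}
The Nikol'ski{\u\i} spaces $\cN^{\theta,q}$ are recalled in Definition \ref{df:Nik}. Building on Cellina's method, Mi\'skiewicz improved the second result as follows. The purpose of this note is to give a simpler proof of his theorem.

\begin{tw}[{\cite[Th.~1.1]{Mis}}]
\label{th:main}
Suppose that $p \ge 3$, $f \in W^{1,p'}(\Omega,\R^N)$, and $u \in W^{1,p}(\Omega,\R^N)$ is a weak solution of \eqref{eq:system}. If $\frac2p \le \theta < \frac{2}{p-1}$ and $\Omega' \Subset \Omega$, then $\nabla u \in \cN^{\theta,2/\theta}(\Omega')$ and
\[
\|\nabla u\|_{\cN^{\theta,2/\theta}(\Omega')} \le CM,
\qquad \text{where } M := \|u\|_{W^{1,p}(\Omega)} + \|f\|_{W^{1,p'}(\Omega)}^{\frac{1}{p-1}}
\]
and $C = C(\Omega,\Omega',n,N,p,\theta)$.
\end{tw}

As in \cite{Min,Mis}, this is deduced in a few lines from a Sobolev estimate for a power of the gradient. The work lies in that estimate (cf.\ \cite[Th.~1.4, 1.5]{Mis}).

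\begin{tw}
\label{th:power}
Suppose that $p \ge 2$, and let $u$, $f$, $M$ be as above. If $\frac{p-1}{2} < s \le \frac p2$ and $0 \le \eta \in C_c^\infty(\Omega)$, then $\eta|\nabla u|^{s-1}\nabla u \in W^{1,2}(\R^n)$ and
\[
\big\| \eta |\nabla u|^{s-1}\nabla u \big\|_{W^{1,2}(\R^n)} \le C(\eta,n,N,p,s)\, M^s.
\]
\end{tw}

For $p<3$ the value $s=1$ is allowed, so Cellina's result is included.

\medskip

The idea is easiest to see for $f=0$. The field $W = |\nabla u|^{s-1}\nabla u$ is then a scalar multiple both of the divergence-free field $|\nabla u|^{p-2}\nabla u$ and of the curl-free field $\nabla u$. Both scalars are powers of $|W|$, so with $e = \nabla u/|\nabla u|$ the product rule formally gives
\[
\dv W = \Big(1-\frac{p-1}{s}\Big)\, e\,\nabla|W|,
\qquad
\curl W = \Big(1-\frac1s\Big)\, \nabla|W| \wedge e.
\]
The two coefficients lie in $(-1,1)$ exactly when $s > \frac{p-1}{2}$. In that case
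\[
|\dv W|^2 + |\curl W|^2 \le k^2|\nabla W|^2 \qquad \text{with some } k<1.
\]
On the other hand, $|\dv W|^2 + |\curl W|^2$ and $|\nabla W|^2$ have the same integral up to cut-off terms, and the estimate follows by absorption. To make this rigorous it is enough to damp $W$ near its zeros, because the damped field is a Lipschitz function of $|\nabla u|^{\frac{p-2}{2}}\nabla u \in W^{1,2}_\loc$. A non-zero $f$ costs one integration by parts.

For comparison, the proof in \cite{Mis} introduces minimizers of regularized functionals and obtains their smoothness from Tolksdorf's $C^{1,\alpha}$ theorem for systems \cite{Tol} and a bootstrap. It then bounds their energies, tests the differentiated system, and identifies the limit with $u$. None of these steps is needed here. We use only two textbook facts about Sobolev spaces, stated in Section \ref{sec:spaces}, and the proof is written for all $N$ at once.

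\medskip

The ingredients have the following history. Absorption arguments of Cordes type were applied to $p$-harmonic functions by Manfredi and Weitsman \cite{ManWei}. Guarnotta and Mosconi \cite{GuaMos} estimate the stress field of a scalar equation (the case $s=p-1$) by absorbing the curl in the div--curl identity, working with smooth approximating problems. Closest to our computation is that of Kim \cite[Sec.~3.2]{Kim}, where the identity is applied to a truncated power of the gradient of a scalar solution with bounded $f$, and the same two coefficients appear. There the truncation level is tied to the size of $f$, and the argument relies on $C^{1,\alpha}$ theory, on the theorem of Cianchi and Maz'ya \cite{CiaMaz}, and on a weighted Hessian estimate proved beforehand. Our observation is that for $s>\frac{p-1}{2}$ the identity alone gives a bound independent of the truncation, also for systems. Further weighted second order estimates can be found in \cite{MMSV,SSV} for systems, and in \cite{DPZZ,Sar}, with a wider range of exponents, for scalar $p$-harmonic functions. No result of these papers is used below.

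\section{Function spaces}
\label{sec:spaces}

Vectors and matrices carry the Euclidean norm and inner product. We write $\tau_v g(x) = g(x+v)-g(x)$ and $\Omega_\delta = \{x \in \Omega : \dist(x,\partial\Omega) > \delta\}$.

\begin{df}
\label{df:Nik}
For $0<\theta \le 1$ and $1 \le q<\infty$, the space $\cN^{\theta,q}(\Omega)$ consists of the functions $g$ for which
\[
\|g\|_{\cN^{\theta,q}(\Omega)} := \|g\|_{L^q(\Omega)} + \sup_{v \ne 0} |v|^{-\theta} \|\tau_v g\|_{L^q(\Omega_{|v|})} < \infty.
\]
\end{df}

Restricting the supremum to $|v| \le \delta$, as in \cite{Mis}, gives an equivalent norm. We need two standard descriptions of Sobolev spaces, with $1 \le q<\infty$.

\smallskip

\emph{Differences} \cite[Sec.~7.11]{GilTru}. If $g \in W^{1,q}(\Omega)$, then $\|\tau_v g\|_{L^q(\Omega_{|v|})} \le |v|\, \|\nabla g\|_{L^q(\Omega)}$. Conversely, if $g \in L^2(\Omega)$, $\Omega' \Subset \Omega$ and $\|\tau_v g\|_{L^2(\Omega')} \le C|v|$ for all small $v$, then $g \in W^{1,2}(\Omega')$.

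\smallskip

\emph{Lines} \cite[Th.~2.1.4]{Zie}. A function in $L^q_\loc$ belongs to $W^{1,q}_\loc$ if and only if it has a representative which is ACL (locally absolutely continuous on almost every line parallel to an axis) and whose classical partial derivatives are in $L^q_\loc$. These are then its weak derivatives. Products and $C^1$ functions of ACL functions are again ACL, and the product and chain rules hold for them almost everywhere.

\section{Powers of the gradient}
\label{sec:powers}

In this section and the next, $u,f,p,s,\eta$ are as in Theorem \ref{th:power}. For $r>0$ and a matrix $X$ let $\alpha^r(X) = |X|^{r-1}X$, with $\alpha^r(0)=0$, and put
\[
\rho = |\nabla u|, \qquad A = \alpha^{p-1}(\nabla u), \qquad V = \alpha^{p/2}(\nabla u).
\]
The first two lemmas are classical (see \cite{BojIwa,Lin}); we include their proofs.

\begin{lem}
\label{lem:alpha}
If $r \ge 1$ and $\mu = \max(|X|,|Y|)$, then
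\begin{align*}
\langle \alpha^r(X)-\alpha^r(Y), X-Y \rangle &\ge \tfrac12 \mu^{r-1}|X-Y|^2, \\
|\alpha^r(X)-\alpha^r(Y)| &\le r\mu^{r-1}|X-Y|.
\end{align*}
\end{lem}

\begin{proof}
With $a = |X|^{r-1}$ and $b = |Y|^{r-1}$, the inner product equals
$\frac{a+b}{2}|X-Y|^2 + \frac{a-b}{2}(|X|^2-|Y|^2)$, and the last term is non-negative. The second inequality follows from the mean value theorem.
\end{proof}

\begin{lem}
\label{lem:V}
$V \in W^{1,2}_\loc(\Omega)$.
\end{lem}

\begin{proof}
For small $v$ let $\mu = \max(\rho,\rho(\cdot+v))$ and $I = \int \eta^2\mu^{p-2}|\tau_v\nabla u|^2 < \infty$. Test the system $\dv \tau_v A = \tau_v f$ with $\eta^2\tau_v u$. By Lemma \ref{lem:alpha} and the Cauchy--Schwarz inequality,
\[
\tfrac12 I \le 2(p-1)\, I^{1/2} \Big( \int \mu^{p-2}|\tau_v u|^2|\nabla\eta|^2 \Big)^{1/2} + \int \eta^2|\tau_v f|\,|\tau_v u|.
\]
Since $u \in W^{1,p}$ and $f \in W^{1,p'}$, H\"older's inequality shows that both integrals on the right are $O(|v|^2)$. Hence $\int \eta^2|\tau_v V|^2 \le \frac{p^2}{4} I = O(|v|^2)$, and $\eta$ is arbitrary.
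\end{proof}

We now damp the power $t^s$ near zero. For $\varepsilon>0$ and $t>0$ let
\[
\psi(t) = t^s \Big( \frac{t}{t+\varepsilon} \Big)^p,
\qquad
\sigma(t) = \frac{t\psi'(t)}{\psi(t)} = s + \frac{p\varepsilon}{t+\varepsilon} \in [s,s+p].
\]
Our assumption $s>\frac{p-1}{2}$ gives
\begin{equation}
\label{eq:k}
\Big| 1-\frac{m}{\sigma} \Big| \le k := \max\Big( \frac{p-1}{s}-1,\ 1-\frac{1}{s+p} \Big) < 1
\qquad \text{for } m \in \{1,p-1\},
\end{equation}
and $k$ does not depend on $\varepsilon$. Define
\[
z = \eta\,\psi(\rho), \qquad Z = z\,\frac{\nabla u}{\rho}, \qquad w_m = \frac{z}{\rho^m} \quad (0 \le m \le p-1),
\]
all with value zero where $\rho=0$. In particular $w_0 = z = |Z|$.

\begin{lem}
\label{lem:key}
For every $\varepsilon>0$ the following hold.
\begin{enumerate}[(a)]
\item The functions $Z$ and $w_m$ lie in $W^{1,2}(\Omega)$ and have compact support. Their gradients vanish a.e.\ on $\{\rho=0\}$.
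\item With $k$ as in \eqref{eq:k},
\[
(1-k)\|\nabla Z\|_{L^2} \le 2\|\rho^s\nabla\eta\|_{L^2} + \Big( \int \eta^2\rho^{2s+1-p}|\nabla f| \Big)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of part (a)]
Since $\rho = |V|^{2/p}$, the expressions $\psi(\rho)\rho^{-m}$ and $\psi(\rho)\nabla u/\rho = \psi(\rho)V/|V|$ are continuous functions of $V$. For $V \ne 0$ they are smooth, with derivatives bounded by $C\psi(\rho)\rho^{-m-p/2}$ (take $m=0$ for the second one). This quantity is bounded for $\rho \ge 1$ because $s \le \frac p2$. For $\rho \le 1$ it is at most $C\varepsilon^{-p}\rho^{s+1-p/2}$, which tends to zero with $\rho$. Thus both are $C^1$ functions of $V$ whose derivatives are bounded and vanish at $V=0$. The claim follows from Lemma \ref{lem:V} and the chain rule.
\end{proof}

We postpone part (b) to Section \ref{sec:estimate} and first show how it is used.

\begin{proof}[Proof of Theorem \ref{th:power}]
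We have $2s \le p$ and $0<2s+1-p \le 1$, so H\"older's inequality on the support of $\eta$ gives
\[
\|\rho^s\eta\|_{L^2} + \|\rho^s\nabla\eta\|_{L^2} \le CM^s,
\qquad
\int \eta^2\rho^{2s+1-p}|\nabla f| \le CM^{2s+1-p}M^{p-1}.
\]
By Lemma \ref{lem:key} and $|Z| \le \eta\rho^s$, we get $\|Z\|_{W^{1,2}(\R^n)} \le CM^s$ with $C$ independent of $\varepsilon$. As $\varepsilon \to 0$, dominated convergence gives $Z \to \eta\,\alpha^s(\nabla u)$ in $L^2$. The limit therefore lies in $W^{1,2}(\R^n)$ and satisfies the same bound.
\end{proof}

\section{The div--curl estimate}
\label{sec:estimate}

For a matrix $X$ with columns $X_1,\ldots,X_n \in \R^N$ and a vector $\xi \in \R^n$, write
\[
X\xi = \sum_i \xi_iX_i, \qquad \xi\wedge X = (\xi_iX_j-\xi_jX_i)_{i<j}.
\]
Accordingly, $\dv Z = \sum_i \partial_iZ_i$ and $\curl Z = (\partial_iZ_j-\partial_jZ_i)_{i<j}$. Lagrange's identity, summed over the rows of $X$, reads
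\begin{equation}
\label{eq:Lagrange}
|X\xi|^2 + |\xi\wedge X|^2 = |X|^2|\xi|^2.
\end{equation}
Every compactly supported matrix field $Z \in W^{1,2}$ satisfies the div--curl identity
\begin{equation}
\label{eq:divcurl}
\int |\nabla Z|^2 = \int |\dv Z|^2 + |\curl Z|^2.
\end{equation}
Indeed, $|\nabla Z|^2-|\curl Z|^2 = \sum_{i,j}\langle \partial_iZ_j,\partial_jZ_i \rangle$. For smooth $Z$ one integrates this by parts twice, and the general case follows by density.

\begin{proof}[Proof of Lemma \ref{lem:key}b]
The field $A = \alpha^{2/p'}(V)$ is a $C^1$ function of $V$, and $|\nabla A| \le 2|V|^{1-2/p}|\nabla V| \in L^1_\loc$. Hence $A \in W^{1,1}_\loc$ and $\dv A = f$ a.e. Abbreviate $w = w_{p-1}$. The two factorizations $Z = wA = w_1\nabla u$ yield
\begin{equation}
\label{eq:two}
\dv Z = A\nabla w + wf, \qquad \curl Z = \nabla w_1 \wedge \nabla u.
\end{equation}
The first formula is the product rule. For the second, keep $w_1 \in W^{1,2}$ fixed, approximate $u$ by smooth functions in $W^{1,2}_\loc$, and pass to the limit in the sense of distributions.

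\medskip

We first estimate the terms of \eqref{eq:two} that do not contain $f$. Almost everywhere on $\{\rho>0\}$ the function $\rho = |V|^{2/p}$ has classical partial derivatives, and with $\sigma = \sigma(\rho)$,
\[
\rho^m\nabla w_m = \nabla z - m z\frac{\nabla\rho}{\rho},
\qquad
\nabla z = \psi(\rho)\nabla\eta + \sigma z\frac{\nabla\rho}{\rho}.
\]
Eliminating $\nabla\rho$, we find
\begin{equation}
\label{eq:xi}
\xi_m := \rho^m\nabla w_m = \Big( 1-\frac m\sigma \Big)\nabla z + \frac m\sigma\,\psi(\rho)\nabla\eta.
\end{equation}
In terms of the unit matrix $e = \nabla u/\rho$ we have $A\nabla w = e\,\xi_{p-1}$ and $\curl Z = \xi_1\wedge e$. By \eqref{eq:Lagrange}, for $a,b \in \R$ the pair $(a\,e\xi,\ b\,\xi\wedge e)$ has length at most $\max(|a|,|b|)\,|\xi|$. Apply this to $\xi = \nabla z$ and to $\xi = \psi(\rho)\nabla\eta$. By \eqref{eq:k}, their coefficients in \eqref{eq:xi} are bounded in absolute value by $k$ and by $2$, respectively. Since $|\nabla z| \le |\nabla Z|$, the triangle inequality gives
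\begin{equation}
\label{eq:contraction}
\big( |A\nabla w|^2 + |\curl Z|^2 \big)^{1/2} \le k|\nabla Z| + 2\rho^s|\nabla\eta|.
\end{equation}
This also holds a.e.\ on $\{\rho=0\}$, where the left-hand side vanishes.

\medskip

To handle $f$, square the first formula in \eqref{eq:two}:
\begin{equation}
\label{eq:square}
|\dv Z|^2 - |A\nabla w|^2 = \langle f,\ 2wA\nabla w + w^2f \rangle = \langle f, \dv(wZ) \rangle.
\end{equation}
As $|wZ| = z^2\rho^{1-p} \le \eta^2\rho^{2s+1-p}$, integration by parts gives
\begin{equation}
\label{eq:source}
\int \langle f,\dv(wZ) \rangle = -\int \langle \nabla f, wZ \rangle \le \int \eta^2\rho^{2s+1-p}|\nabla f|.
\end{equation}
To justify it, we check that the compactly supported ACL functions $g_i = \langle f,wZ_i \rangle$ lie in $W^{1,1}$, so that $\int \partial_ig_i = 0$. Using $|Z| = w\rho^{p-1}$, we have
\[
|g_i| + |\nabla g_i| \le \big(|f|+|\nabla f|\big)|wZ| + |wf|\,\big(|\nabla Z| + \rho^{p-1}|\nabla w|\big).
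\]
Here $|wZ| \le \eta^2(1+\rho) \in L^p$. Moreover, $\rho^{p-1}\nabla w \in L^2$ by \eqref{eq:xi}, and therefore $wf \in L^2$ by \eqref{eq:two}. So the right-hand side is integrable.

\medskip

Inserting \eqref{eq:contraction}, \eqref{eq:square} and \eqref{eq:source} into \eqref{eq:divcurl}, we arrive at
\[
\|\nabla Z\|_{L^2}^2 \le \big( k\|\nabla Z\|_{L^2} + 2\|\rho^s\nabla\eta\|_{L^2} \big)^2 + \int \eta^2\rho^{2s+1-p}|\nabla f|.
\]
It remains to take square roots and subtract $k\|\nabla Z\|_{L^2}$, which is finite by part (a).
\end{proof}

\section{Nikol'ski{\u\i} regularity}

The last step is the same as in \cite{Min,Mis}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $s = 1/\theta$, so that $1 \le \frac{p-1}{2} < s \le \frac p2$. Since $|X-Y| \le 2\max(|X|,|Y|)$, the first inequality of Lemma \ref{lem:alpha} implies
\[
|X-Y|^s \le 2^s|\alpha^s(X)-\alpha^s(Y)|.
\]
Take $0 \le \eta \in C_c^\infty(\Omega)$ equal to $1$ on $\Omega'$ and set $W = \eta\,\alpha^s(\nabla u)$. By Theorem \ref{th:power}, for every $v \in \R^n$,
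\[
\int_{\Omega'_{|v|}} |\tau_v\nabla u|^{2s}
\le 4^s \int_{\R^n} |\tau_vW|^2
\le 4^s|v|^2\|\nabla W\|_{L^2}^2
\le CM^{2s}|v|^2.
\]
Raising this to the power $\frac{1}{2s} = \frac\theta2$ gives $\|\tau_v\nabla u\|_{L^{2/\theta}(\Omega'_{|v|})} \le CM|v|^\theta$. Finally, $\|\nabla u\|_{L^{2/\theta}(\Omega')} \le CM$ by H\"older's inequality, because $2/\theta \le p$.
\end{proof}

\section{Sharpness of the absorption}

The condition $k<1$ loses nothing in the range of $s$. To see this, take the standard example $u(x) = \frac{1}{p'}|x_1|^{p'}$ (see \cite[Sec.~6]{Mis}), which solves \eqref{eq:system} in the unit ball with $N=1$ and $f=1$. Here $|\alpha^s(\nabla u)| = |x_1|^{s/(p-1)}$, and for $s>0$ this function is in $W^{1,2}$ near the origin only if $s>\frac{p-1}{2}$. Thus the conclusion of Theorem \ref{th:power} fails as soon as the coefficient $\frac{p-1}{s}-1$ in \eqref{eq:k} reaches $1$. In particular, the argument makes no claim about the endpoint $\theta = \frac{2}{p-1}$, which lies outside Theorem \ref{th:main} and is posed as a question for $p>3$ in \cite{Mis}.

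\end{document}
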